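\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ha}{\mathcal{H}^{\alpha}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mC}{\mathcal{C}}

\title{Posterior Concentration for Bayesian Regression Trees\\ without Sieves or Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ro\v{c}kov\'a and van der Pas proved that Bayesian CART with a spike-and-tree
prior concentrates around a sparse H\"older regression function at the minimax
rate, up to a logarithmic factor, without knowledge of the smoothness or of the
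active covariates. We give a short, self-contained proof of their theorem.
Jensen's inequality turns exponential moments under the Bayesian model into
frequentist moments of a posterior draw, and the triangle inequality then bounds
the posterior risk. The approximating tree is read off a regular grid. No tests,
sieves, covering numbers or $k$-$d$ trees are involved. The proof gives more
than the original statement: the bound (a) is non-asymptotic, (b) holds in mean
square and (c) holds for every fixed design. The same lemmas apply to forests.
\end{abstract}

\section{The Regression Setup}\label{sec:setup}

Bayesian CART \cite{cgm98,dms98} and its additive version BART \cite{cgm10}
were in use for many years before their frequentist behavior was understood.
The basic result is due to Ro\v{c}kov\'a and van der Pas \cite{rp}. It concerns
the model
\begin{equation}\label{eq:model}
Y_i=f_0(x_i)+Z_i,\qquad Z_i\overset{iid}{\sim}\mathcal N(0,1),\qquad 1\le i\le n,
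\end{equation}
with fixed design points $x_i\in[0,1]^p$, where $p$ may greatly exceed $n$.
Suppose that $f_0$ is $\alpha$-H\"older and involves only $q_0$ covariates.
Their main theorem \cite[Theorem 4.1]{rp} says that the posterior of a single
tree concentrates at the rate $n^{-\alpha/(2\alpha+q_0)}\log^{1/2}n$.

The proof in \cite{rp} rests on the testing theorem of Ghosal and van der Vaart
\cite{gv}. It builds a sieve, bounds its covering numbers and the prior mass
outside it, and estimates a small-ball probability around an approximating
$k$-$d$ tree. The approximation needs a diameter bound adapted from \cite{vkd}
and a regularity assumption on the design. Later work on other tree priors,
function classes and likelihoods follows the same plan \cite{rs,jr,jp}.
Sieves and tests can be avoided by tempering the likelihood \cite{bpy,ly}, but
that changes the posterior.

Outside the tree literature, the work closest to ours is that of Zhang
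\cite{zhang}. He bounds expected posterior loss by an information inequality,
and reaches the untempered posterior through a covering of the model
\cite[Corollary 3.3]{zhang}. Gao, van der Vaart and Zhou \cite{gvz} and Belitser
and Nurushev \cite{bn} treat unions of linear spaces directly, using
purpose-built priors and data-dependent measures, respectively. Han \cite{han}
treats hierarchical priors by tests.

\subsection{Contributions}

We prove the theorem of \cite{rp}, for the same prior and at the same rate,
from two observations.

First, a posterior draw and the truth lie in a common low-dimensional subspace,
so it suffices to show that each is close to the projection of the data on that
subspace. For the truth, the distance is chi-square for each fixed tree. For
the draw, it is chi-square under the Bayesian model, and one application of
Jensen's inequality carries this over to the true law. This replaces the
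testing theory, the sieve and the entropy calculation.

Second, the approximating tree need not be balanced. It only has to separate
the well-populated cubes of a regular grid, because the other cubes hold too
few points to matter. This replaces the $k$-$d$ tree and removes the assumption
on the design.

The individual tools are known. Lemma \ref{lem:transfer} is a case of the
Donsker--Varadhan inequality \cite{dv}, which also underlies \cite{zhang}.
Measuring a prior by its redundancy goes back to Barron \cite{barron}, and the
passage from Bayesian to frequentist statements is the theme of Kleijn
\cite{kleijn}. Lemma \ref{lem:red} is a standard variational calculation, as in
\cite{kn}. Paying for a selected statistic by the code length of the selection
is familiar from \cite{bm,rz}, and grid histograms are classical \cite{gkkw}.
What we add is their combination in Lemma \ref{lem:risk} and the construction
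in Lemma \ref{lem:approx}. None of the cited results is used as a black box.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean norm and
$\|f\|_n^2=n^{-1}\sum_i f(x_i)^2$. For $0<\alpha\le1$, the class $\Ha_p$
consists of the functions on $[0,1]^p$ with
$\|f\|_{\Ha}=\sup_{x\ne y}|f(x)-f(y)|/\|x-y\|^\alpha<\infty$. The class
$\mC(\mS)$ consists of the functions that depend only on the coordinates in
$\mS\subseteq\{1,\dots,p\}$. The symbol $\lesssim$ hides a constant. In the
non-asymptotic bounds it depends only on the hyperparameters of the prior. Theorem
numbers quoted from \cite{rp} refer to the arXiv revision of 29 May 2019.

\subsection{Outline}

Section \ref{sec:back} bounds the posterior risk of a mixture of linear models,
and Section \ref{sec:part} constructs the approximating tree. Section
\ref{sec:tree} states the main theorem, Section \ref{sec:forest} extends it to
forests, and Section \ref{sec:disc} contains a discussion. The two theorems are
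proved in Sections \ref{sec:pf1} and \ref{sec:pf2}. The complete proof of the
main theorem consists of Sections \ref{sec:back}, \ref{sec:part} and
\ref{sec:pf1}.

\section{Background}\label{sec:back}

Identify $f$ with the vector $\theta=(f(x_1),\dots,f(x_n))'$ and $f_0$ with
$\theta_0$, and let $E_\theta$ denote expectation over
$Y\sim\mathcal N(\theta,I_n)$. Consider countably many models $m$, with weights
$w_m>0$ such that $\sum_m w_m\le1$. In model $m$ we have $\theta=A_m\beta$ with
$\beta\sim\mathcal N(0,I_{k_m})$, where $A_m$ is an $n\times k_m$ matrix whose
rows have norm one. Let $\Pi$ be the resulting measure on pairs $(m,\theta)$.
We need not normalize it, since this would not change the posterior. Put
\[
L(\theta)=e^{(\|Y-\theta_0\|^2-\|Y-\theta\|^2)/2},\qquad
D=\int L\,d\Pi,\qquad R=-E_{\theta_0}\log D .
\]
The posterior is $L\,d\Pi/D$. We call $R$ the \emph{redundancy}. It is
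nonnegative because $E_{\theta_0}D\le1$, and any one model gives a finite upper
bound for it.

\begin{lemma}\label{lem:red}
For every model $m$ and every $b\in\R^{k_m}$,
\[
R\le \log(1/w_m)+\tfrac12\big(\|A_mb-\theta_0\|^2+\|b\|^2+k_m\log n+1\big).
\]
\end{lemma}

\begin{proof}
Write $A=A_m$ and $k=k_m$, and let $\phi$ be the standard normal density on
$\R^k$. The substitution $\beta=b+\xi/\sqrt n$ gives
\[
D\ge w_m\int L(A\beta)\phi(\beta)\,d\beta
= w_m n^{-k/2}\int L(A\beta)\,e^{(\|\xi\|^2-\|\beta\|^2)/2}\phi(\xi)\,d\xi .
\]
Take logarithms, apply Jensen's inequality, and use
$E_{\theta_0}\log L(\theta)=-\|\theta-\theta_0\|^2/2$ to get
\[
R\le\log(1/w_m)+\tfrac k2\log n
+\tfrac12\int\big(\|A\beta-\theta_0\|^2+\|\beta\|^2-\|\xi\|^2\big)\phi(\xi)\,d\xi .
\]
As $\operatorname{tr}(AA')=n$, the last integral equals
$\|Ab-\theta_0\|^2+1+\|b\|^2+k/n-k$, and $k/n-k\le0$.
\end{proof}

From now on, $\EE$ denotes expectation in the following experiment: draw $Y$
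from $\mathcal N(\theta_0,I_n)$, and then draw $(m,\theta)$ from the posterior.
The next lemma compares it with the Bayesian experiment, in which $(m,\theta)$
comes first and generates $Y$.

\begin{lemma}[Transfer]\label{lem:transfer}
Let $h,g\ge0$ be measurable functions of $(m,\theta,Y)$. If
$\int E_\theta\, e^{h-g}\,d\Pi\le1$, then $\EE h\le R+\EE g$.
\end{lemma}

\begin{proof}
We may assume $\EE g<\infty$. By the formula for the posterior and Tonelli's
theorem,
\[
\EE\big[De^{h-g}\big]=E_{\theta_0}\int e^{h-g}L\,d\Pi
=\int E_\theta\, e^{h-g}\,d\Pi\le1 .
\]
Jensen's inequality gives $\EE[\log D+h-g]\le0$.
\end{proof}

Let $d_m$ be the rank of $A_m$, and define the \emph{complexity} of model $m$
as $\ell_m=\log(1/w_m)+d_m+1$.

\begin{lemma}[Posterior risk]\label{lem:risk}
$\EE\|\theta-\theta_0\|^2\le 8\,(R+\EE\,\ell_m)$.
\end{lemma}

\begin{proof}
We may assume $\EE\,\ell_m<\infty$. Let $P_m$ be the orthogonal projection on
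the span of $\theta_0$ and the columns of $A_m$. It fixes both $\theta$ and
$\theta_0$, so
\begin{equation}\label{eq:triangle}
\tfrac18\|\theta-\theta_0\|^2\le
\tfrac14\|P_m(Y-\theta)\|^2+\tfrac14\|P_m(Y-\theta_0)\|^2 .
\end{equation}
For fixed $m$ and $Z\sim\mathcal N(0,I_n)$, the variable $\|P_mZ\|^2$ is
chi-square with at most $d_m+1$ degrees of freedom. Hence
\begin{equation}\label{eq:chi}
E\exp\big(\tfrac14\|P_mZ\|^2\big)\le 2^{(d_m+1)/2}\le e^{(d_m+1)/2}.
\end{equation}
Under $E_\theta$ the vector $Y-\theta$ is standard normal. So \eqref{eq:chi}
and Lemma \ref{lem:transfer} give
\[
\EE\,\tfrac14\|P_m(Y-\theta)\|^2\le R+\tfrac12\,\EE(d_m+1).
\]
For the other term, put
$W_m=w_m\exp\{\tfrac14\|P_m(Y-\theta_0)\|^2-\tfrac12(d_m+1)\}$. Whichever model
is drawn, $W_m\le\sum_{m'}W_{m'}$. By \eqref{eq:chi} this sum has expectation
at most $\sum_{m'}w_{m'}\le1$. Thus $\EE\log W_m\le0$ by Jensen's inequality,
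that is,
\[
\EE\,\tfrac14\|P_m(Y-\theta_0)\|^2\le\EE\log(1/w_m)+\tfrac12\,\EE(d_m+1).
\]
Insert the two bounds in \eqref{eq:triangle}.
\end{proof}

\section{On Tree Partitions}\label{sec:part}

\subsection{Valid Trees}

A tree partition is grown from $[0,1]^p$ by repeatedly cutting a leaf into its
parts with $x_j\le\tau$ and $x_j>\tau$, where $\tau$ is an observed value of
covariate $j$. Following \cite{rp}, we fix an integer $n_0\ge1$ (their
$\bar C^2$) and call a tree \emph{valid} if each leaf holds at least $n_0$
design points. Throughout, $n\ge\max(n_0,2)$.

Let $\mV_\mS^K$ be the family of valid trees with $K$ leaves whose set of split
directions is $\mS$, and let $\Delta(\mV_\mS^K)$ be its size. If the family is
nonempty, then $|\mS|<K\le n$. Each of the $K-1$ splits is specified by a leaf,
a direction and a threshold, so
\begin{equation}\label{eq:count}
\Delta(\mV_\mS^K)\le(n^2|\mS|)^{K-1}\le n^{3K},
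\end{equation}
with $0^0=1$. Only this upper bound is used. It therefore does not matter
whether trees that partition the design points in the same way are identified.

\subsection{Approximation by Step Functions}

For a tree $\mT$ with $K$ leaves and $b\in\R^K$, let $f_{\mT,b}$ be the step
function equal to $b_k$ on the $k$th leaf.

\begin{lemma}\label{lem:approx}
Let $f\in\Ha_p\cap\mC(\mS_0)$ with $q_0=|\mS_0|\ge1$, and put
$N=n^{q_0/(2\alpha+q_0)}$. For every design there are a tree $\mT\in\mV_\mS^K$,
with $K\le N$ and $|\mS|\le\min(q_0,\log_2n)$, and heights
$|b_k|\le\|f\|_\infty$ such that
\[
n\|f_{\mT,b}-f\|_n^2\le4N\big(q_0^\alpha\|f\|_{\Ha}^2+n_0\|f\|_\infty^2\big).
\]
\end{lemma}

\begin{proof}
Let $s=\lfloor n^{1/(2\alpha+q_0)}\rfloor$, so that $s^{q_0}\le N$ and
$ns^{-2\alpha}\le4N$. Divide each axis in $\mS_0$ into the intervals
$[0,1/s],(1/s,2/s],\dots,(1-1/s,1]$. The resulting grid sorts the design points
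into at most $s^{q_0}$ groups. Call a group \emph{heavy} if it has at least
$n_0$ points.

Start from the root. As long as some leaf contains two heavy groups, choose a
grid hyperplane $x_j=l/s$ that separates them. Split the leaf in direction $j$
at the largest value $x_{ij}\le l/s$ among its design points. This divides the
points of the leaf exactly as the hyperplane does. So no group is broken, and
each child inherits a heavy group. When the process stops, each leaf contains
exactly one heavy group, and we take as its height the value of $f$ at a point
of that group. If there is no heavy group at all, we keep the root with height
zero.

In either case the tree is valid, $K\le s^{q_0}\le N$, and $\mS\subseteq\mS_0$.
If any split was made, then $s\ge2$, whence $2^{q_0}\le N\le n$. This gives
$|\mS|\le\log_2n$. At a point of a heavy group the error is at most
$\|f\|_{\Ha}(\sqrt{q_0}/s)^\alpha$. There are at most $n_0N$ other points, and
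at each of them the error is at most $2\|f\|_\infty$. Summing the squared
errors proves the bound.
\end{proof}

\section{Adaptive Concentration for Single Trees}\label{sec:tree}

\subsection{The Spike-and-Tree Prior}

The prior of \cite{rp} has hyperparameters $a,c,\lambda>0$ and $n_0$. It
selects a number of covariates $q$, a set $\mS$ of that size, a number of
leaves $K$, a tree $\mT$ and step heights $\beta$ according to
\begin{align}
\pi(q)&\propto(cp^a)^{-q}, && 0\le q\le p,\tag{T1}\\
\pi(\mS\mid q)&=1\big/\tbinom pq, && |\mS|=q,\tag{T2}\\
\pi(K)&=\frac{\lambda^K}{(e^\lambda-1)K!}, && K\ge1,\tag{T3}\\
\pi(\mT\mid\mS,K)&=1/\Delta(\mV_\mS^K), && \mT\in\mV_\mS^K,\tag{T4}\\
\beta\mid K&\sim\mathcal N(0,I_K),\tag{T5}
\end{align}
and sets $f=f_{\mT,\beta}$. This is an instance of Section \ref{sec:back}. A
model is a triple $m=(\mS,K,\mT)$, its weight $w_m$ is the product of
(T1)--(T4), and the columns of $A_m$ are the indicators of the leaves, so that
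$d_m=k_m=K$. Pairs $(\mS,K)$ that admit no valid tree contribute nothing, which
is why we allowed $\sum_m w_m<1$.

\subsection{Posterior Concentration}

For $f\in\Ha_p\cap\mC(\mS_0)$ with $q_0=|\mS_0|\ge1$, define
\[
r_n^2(f)=n^{-2\alpha/(2\alpha+q_0)}
\big(\log n+q_0^\alpha\|f\|_{\Ha}^2+\|f\|_\infty^2\big)
+\frac{\min(q_0,\log n)\log p}{n}.
\]

\begin{theorem}\label{thm:tree}
Let $f_0\in\Ha_p\cap\mC(\mS_0)$ with $0<\alpha\le1$ and $q_0=|\mS_0|\ge1$, and
use the prior {\rm(T1)--(T5)}. There is a constant $C=C(a,c,\lambda,n_0)$ such
that, for every design,
\begin{equation}\label{eq:main}
E_{\theta_0}\int\|f-f_0\|_n^2\,d\Pi(f\mid Y)\le C\,r_n^2(f_0).
\end{equation}
In particular, suppose that $q_0\|f_0\|_{\Ha}\lesssim\log^{1/2}n$,
$\|f_0\|_\infty\lesssim\log^{1/2}n$ and
$\log p\lesssim n^{q_0/(2\alpha+q_0)}$. Put
$\varepsilon_n=n^{-\alpha/(2\alpha+q_0)}\log^{1/2}n$. Then, for every
$M_n\to\infty$,
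\begin{equation}\label{eq:conc}
\Pi\big(\|f-f_0\|_n>M_n\varepsilon_n\mid Y\big)\to0
\end{equation}
in mean, and hence in probability, under \eqref{eq:model}.
\end{theorem}

\begin{proof}
Section \ref{sec:pf1}.
\end{proof}

\begin{remark}
Statement \eqref{eq:conc} is Theorem 4.1 of \cite{rp}, without its hypothesis
that the design is $(M,\mS_0)$-regular. Ties, clusters and outliers among the
covariates are all permitted. Since $C$ does not depend on $\alpha$, $q_0$, $p$
or $f_0$, each of these may vary with $n$.
\end{remark}

\begin{corollary}\label{cor}
Under the assumptions of \eqref{eq:conc}, the posterior mean $\bar f$ satisfies
$E_{\theta_0}\|\bar f-f_0\|_n^2\lesssim\varepsilon_n^2$, and the number of
leaves satisfies $\EE K\lesssim n^{q_0/(2\alpha+q_0)}$.
\end{corollary}

\begin{proof}
The first claim follows from \eqref{eq:main} by convexity. The second follows
from \eqref{eq:size} and \eqref{eq:R} below.
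\end{proof}

\section{Tree Ensembles}\label{sec:forest}

The forest priors of \cite{rp} draw a number of trees $T\ge1$ with
$\pi(T)\propto e^{-C_TT}$, where $C_T>0$ is a constant. The split variables are
either one \emph{shared} set $\mS^1=\dots=\mS^T$ drawn from (T1)--(T2), or
\emph{separate} sets $\mS^1,\dots,\mS^T$ drawn independently from (T1)--(T2).
The sizes $K^1,\dots,K^T$ are independent draws from (T3) with $\lambda/T$ in
place of $\lambda$. The ensemble is uniform over $T$-tuples of valid trees with
these sizes and split variables. (For our proof it is immaterial whether tree
$t$ must use every variable in $\mS^t$.) The heights are independent
$\mathcal N(0,1/T)$, and $f$ is the sum of the $T$ step functions.

\begin{theorem}\label{thm:forest}
Let $p\ge2$ and $f_0=\sum_{t=1}^{T_0}f_0^t$, where
$f_0^t\in\mathcal H_p^{\alpha^t}\cap\mC(\mS_0^t)$, $0<\alpha^t\le1$ and
$q_0^t=|\mS_0^t|\ge1$. Use the forest prior with separate sets, or, if $T_0=1$,
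either forest prior. There is a constant $C=C(a,c,\lambda,n_0,C_T)$ such that,
for every design,
\[
E_{\theta_0}\int\|f-f_0\|_n^2\,d\Pi(f\mid Y)\le C\,T_0\sum_{t=1}^{T_0}r_n^2(f_0^t).
\]
\end{theorem}

\begin{proof}
Section \ref{sec:pf2}.
\end{proof}

By Markov's inequality, the case $T_0=1$ contains Theorem 5.1 of \cite{rp}. It
also shows that, under the assumptions of \eqref{eq:conc}, the factor $\log n$
in that theorem improves to $\log^{1/2}n$. For bounded $T_0$ we obtain
Theorem 6.1 of \cite{rp}, whose squared rate is
$\sum_t n^{-2\alpha^t/(2\alpha^t+q_0^t)}\log n$.

\begin{remark}
Theorem 6.1 of \cite{rp} is stated for $T_0\lesssim n$, without our extra factor
$T_0$. We do not recover that range, and it cannot hold without further
assumptions. Take the regular grid $x_{i1}=i/n$. Let $f_0$ be a function of the
first coordinate that interpolates signs $\sigma_i=\pm1$ linearly and is
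constant on $[0,1/n]$. Put $T_0=\lceil n^{1/4}\rceil$ and $f_0^t=f_0/T_0$. Each
component is bounded by $1$ and has $\frac14$-H\"older coefficient at most $2$,
so the stated squared rate would be $T_0n^{-1/3}\log n\to0$.

Now draw the signs uniformly at random. Any guess of $\sigma_i$ from $Y$ is
wrong with probability at least $\Phi(-1)$, where $\Phi$ is the standard normal
distribution function. Moreover, $\min(1,\|f-f_0\|_n^2)$ is at least the
fraction of indices at which $f(x_i)$ has the wrong sign. So for each large $n$,
some nonconstant sign sequence has
$\EE\min(1,\|f-f_0\|_n^2)\ge\Phi(-1)/2$. This rules out every vanishing rate.
\end{remark}

\section{Discussion}\label{sec:disc}

The argument uses three facts about the tree prior. Some model approximates
$f_0$ well, the complexity of a tree is at most of order $K\log n+q\log p$, and
a small multiple of this quantity has an exponential moment of moderate size.
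The same crude count \eqref{eq:count} controls both the redundancy and the
noise. The geometry of the leaves plays no part in Lemma \ref{lem:risk}. For
this reason the overlap between trees, which \cite{rp} analyzes through the
singular values of a stretching matrix, needs no attention here.

The method has limits. Markov's inequality bounds the mean of the posterior
probability in \eqref{eq:conc} only by a multiple of $M_n^{-2}$. We also use the
Gaussian likelihood with known variance, and we do not address random designs
or the other response types to which the testing approach extends.

\section{Proof of Theorem \ref{thm:tree}}\label{sec:pf1}

By Lemma \ref{lem:risk}, it suffices to bound $\EE\,\ell_m$ and $R$. Put
$N=n^{q_0/(2\alpha+q_0)}$, and note that $N\ge n^{1/3}$.

\subsection{The Complexity}

The constant $B=\sup_{p\ge1}\sum_{q=0}^p(cp^{a/2})^{-q}$ is finite, because
$cp^{a/2}\ge2$ for all but finitely many $p$. The normalizing constant in (T1)
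lies in $[1,B]$, and $\binom pq\le p^q$. Therefore
\begin{equation}\label{eq:subset}
\pi(q)\,\pi(\mS\mid q)\ge B^{-1}(cp^{a+1})^{-q},\qquad
\sum_q\pi(q)\,p^{aq/2}\le B .
\end{equation}
The first inequality, together with \eqref{eq:count}, $K!\le n^K$ and $q<K$,
shows that every model satisfies
\begin{equation}\label{eq:ell}
\ell_m\lesssim K\log n+q\log p .
\end{equation}
For $h=\frac13K\log n+\frac a2q\log p$, the second inequality and (T3) give
\[
\int e^h\,d\Pi\le\sum_q\pi(q)\,p^{aq/2}\sum_K\pi(K)\,n^{K/3}
\le B\,\frac{e^{\lambda n^{1/3}}-1}{e^\lambda-1}.
\]
Apply Lemma \ref{lem:transfer} with $g$ equal to the logarithm of the right-hand
side. Since $0\le g\lesssim n^{1/3}\le N$, we obtain
\begin{equation}\label{eq:size}
\EE\,\ell_m\lesssim\EE\,[K\log n+q\log p]\lesssim R+N .
\end{equation}

\subsection{The Redundancy}

Apply Lemma \ref{lem:red} to the tree and the heights $b$ that Lemma
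\ref{lem:approx} provides for $f_0$, and bound $\log(1/w_m)$ by \eqref{eq:ell}.
Here $K\le N$, $q\le\min(q_0,\log_2n)$ and $\|b\|^2\le N\|f_0\|_\infty^2$, so
\begin{equation}\label{eq:R}
R\lesssim N\big(\log n+q_0^\alpha\|f_0\|_{\Ha}^2+\|f_0\|_\infty^2\big)
+\min(q_0,\log n)\log p=n\,r_n^2(f_0).
\end{equation}
Lemma \ref{lem:risk}, \eqref{eq:size} and \eqref{eq:R} give
$n\,\EE\|f-f_0\|_n^2\lesssim R+N\lesssim n\,r_n^2(f_0)$, which is
\eqref{eq:main}.

Under the assumptions of \eqref{eq:conc}, we have
$q_0^\alpha\|f_0\|_{\Ha}^2\le(q_0\|f_0\|_{\Ha})^2\lesssim\log n$,
$\|f_0\|_\infty^2\lesssim\log n$ and $\log p\lesssim N$. Hence
$r_n^2(f_0)\lesssim N\log n/n=\varepsilon_n^2$. By Markov's inequality,
$E_{\theta_0}\Pi(\|f-f_0\|_n>M_n\varepsilon_n\mid Y)\lesssim M_n^{-2}\to0$.
\qed

\section{Proof of Theorem \ref{thm:forest}}\label{sec:pf2}

A model $m$ now records $T$, the sets, the sizes and the trees. The columns of
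$A_m$ are the indicators of all the leaves, divided by $\sqrt T$, so its rows
have norm one. Let $J=\sum_t(K^t-1)$ be the number of splits. Let $Q$ be the
size of the shared set, or the sum of the sizes of the separate sets, and put
$U=nT(1+Q)$. The leaf indicators of each tree add up to the constant vector, so
$d_m\le J+1$.

\subsection{The Complexity}

Write $\mu=\lambda/T$. From $\mu\le e^\mu-1\le\mu e^\mu$ we get
\begin{equation}\label{eq:pois}
\frac{e^{-\mu}\mu^{K-1}}{K!}\le\pi(K\mid T)\le\frac{\mu^{K-1}}{(K-1)!}.
\end{equation}
Since $K!\le n^{K-1}$ for $K\le n$, the sizes of a valid ensemble have prior
probability at least $e^{-\lambda}(\lambda/(nT))^J$, given $T$. By
\eqref{eq:subset}, its sets have probability at least $B^{-T}(cp^{a+1})^{-Q}$.
The counting argument behind \eqref{eq:count} leaves at most $(n^2(1+Q))^J$
choices for its trees. Hence
\begin{equation}\label{eq:ell2}
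\ell_m\lesssim T+Q\log p+J\log U .
\end{equation}
Apply Lemma \ref{lem:transfer} to the three pairs
\[
(h,g)=\Big(\tfrac12C_TT,\ \log\textstyle\sum_{j\ge1}\pi(T=j)e^{C_Tj/2}\Big),\quad
\big(\tfrac a2Q\log p,\ T\log B\big),\quad
\big(\tfrac19J\log U,\ \lambda U^{1/9}\big).
\]
Its hypothesis is immediate for the first pair, where $g$ is a constant. For
the second, condition on $T$ and use \eqref{eq:subset}. For the third, condition
on $T$ and the sets: by \eqref{eq:pois}, the prior mean of $u^J$ is at most
$(e^{\mu u})^T=e^{\lambda u}$ for every $u>0$, and we take $u=U^{1/9}$.

The first two pairs give $\EE T\lesssim R+1$ and then
$\EE\,Q\log p\lesssim R+1$. Since
$U^{1/9}\le\max(n,T,1+Q)^{1/3}\le n^{1/3}+T+Q$, the third gives
$\EE\,J\log U\lesssim R+n^{1/3}$. Thus $\EE\,\ell_m\lesssim R+n^{1/3}$.

\subsection{The Redundancy}

Put $N_t=n^{q_0^t/(2\alpha^t+q_0^t)}$. Take the ensemble formed by the $T_0$
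trees that Lemma \ref{lem:approx} provides for $f_0^1,\dots,f_0^{T_0}$, and let
$b$ be $\sqrt{T_0}$ times the vector of their heights. Then
\[
J\le k_m\le\sum_tN_t,\qquad Q\lesssim\sum_t\min(q_0^t,\log n),\qquad
\log U\lesssim T_0\log n,\qquad \|b\|^2\le T_0\sum_tN_t\|f_0^t\|_\infty^2 .
\]
By the Cauchy--Schwarz inequality, $\|A_mb-\theta_0\|^2$ is at most $T_0$ times
the sum of the $T_0$ bounds from Lemma \ref{lem:approx}. Lemma \ref{lem:red}
and \eqref{eq:ell2} now give $R\lesssim nT_0\sum_tr_n^2(f_0^t)$. Finally,
$n^{1/3}\le N_1\lesssim n\,r_n^2(f_0^1)$, and Lemma \ref{lem:risk} completes the
proof. \qed

\end{document}
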